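\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremprime}{Theorem 2$'$}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The sharp low $M^*$-estimate without convexity]
{The sharp ``low $M^{*}$-estimate'' for projections of arbitrary star bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the projection form of the low $M^*$-estimate needs no convexity.
If $K$ is any star body in $\R^n$ and $P$ is a random orthogonal projection with
kernel of dimension $m\ge C_\eps\log n$, then with high probability
$PD\subset(1+\eps)\sqrt{n/m}\,M_K\,PK$, where $D$ is the Euclidean ball. This is
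Gordon's bound for convex bodies, and it is optimal up to the factor $1+\eps$.
Earlier bounds required $K$ to be $p$-convex and grew at least exponentially in
$1/p$. The result follows from a statement about arbitrary sets of large Gaussian
measure. For $p$-convex bodies the restriction on $m$ can be made independent
of $n$.
\end{abstract}

\maketitle

\section{Introduction and notation}

Throughout, $n\ge2$, $|\cdot|$ is the Euclidean norm on $\R^n$, $D$ is its unit
ball and $\sigma$ is the uniform probability measure on $S^{n-1}$. A \emph{star
body} is a compact set $K$ with the origin in its interior such that $tK\subset K$
for $0\le t\le1$. We do not assume symmetry. The gauge of $K$ is $\|\cdot\|_K$, and
$$M_K=\int_{S^{n-1}}\|x\|_K\,d\sigma(x).$$
For $0<p\le1$, the body is \emph{$p$-convex} if
$aK+bK\subset(a^p+b^p)^{1/p}K$ for all $a,b\ge0$.

We write $\gamma_s$ for the centered Gaussian measure with covariance $sI$ (so
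$\gamma_0$ is the unit mass at $0$), and we put $\gamma=\gamma_1$ and
$H_sf(x)=\int f(x+y)\,d\gamma_s(y)$. The letters $g,g_0,g_1,\dots$ denote
independent vectors with law $\gamma$. Random subspaces and random orthogonal
projections are Haar distributed. Thus a random subspace of dimension $k$ may be
realized as the span of $g_1,\dots,g_k$. If $P$ is an orthogonal projection with
kernel $F$, then $PD\subset R\,PK$ means the same as $D\subset RK+F$. The letters
$C,c,C_0,c_1,\dots$ denote positive constants.

Our starting point is the following result of Litvak, Milman and Pajor
(\cite[Theorem 2]{LMP}, where $m=(1-\lambda)n$).

\begin{theorem}
Let $K$ be a symmetric $p$-convex body in $\R^n$ and let $C\sqrt n<m<n$. Then some
orthogonal projection $P$ of rank $n-m$ satisfies
$$PD\subset C^{\frac{\log(2/p)}{p}}\Big(\frac nm\Big)^{1+1/p}M_K\,PK .$$
\end{theorem}

\noindent{\it Remark.} For convex bodies this is the dual form of Milman's low
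$M^*$-estimate \cite{M1,M2}. In that case Pajor and Tomczak-Jaegermann \cite{PT}
found the correct order $\sqrt{n/m}$, and Gordon \cite{G} found the correct
constant $1+o(1)$.

For $p<1$, the best bound known to us comes from the recent solution of
Talagrand's convexity problem by Hua, Song and Tudose. They proved
\cite[Corollary 1.3]{HST} that for every closed $A\subset\R^n$ with
$\gamma(A)>5/6$ there is a symmetric convex body $K_0$ with
\begin{equation}\label{hst}
K_0\subset 4(A+A+A),\qquad \gamma(K_0)\ge 1/2 .
\end{equation}
See \cite{Ma,E} for sharper forms. Take for $A$ a dilate of $K$ and apply
\cite{PT} to $K_0$. This replaces the coefficient of $M_K$ in Theorem 1 by
$C^{1/p}\sqrt{n/m}$, for all $m$. Two summands do not suffice in \eqref{hst}
(see \cite{T}), and returning from $K+K+K$ to $K$ costs a factor $3^{1/p}$. So this
route does not give the sharp constant, and it says nothing about general star
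bodies.

\medskip

In this note we remove the convexity assumption altogether and obtain Gordon's
constant, for all $m\ge C_\eps\log n$ (Theorem 2). For $p$-convex bodies we then
replace $\log n$ by a quantity depending only on $p$ (Theorem 3). In Section 3 we
show that the constant is optimal and that Theorem 2 fails for $m=1$. The smallest
admissible $m$ for general star bodies remains undetermined, and we explain its
relation to the open problem of $(n,m)$ Besicovitch sets. The estimate for
sections in \cite[Theorem 3]{LMP} is a different statement, which we do not
consider.

We use four standard facts. The first is Gaussian concentration (see \cite{BLM}).
If $\phi$ is $1$-Lipschitz, then for $\beta\in\R$ and $t\ge0$
\begin{equation}\label{conc}
\E e^{\beta(\phi(g)-\E\phi(g))}\le e^{\beta^2/2},\qquad
\Prob\{\phi(g)\ge\E\phi(g)+t\}\le e^{-t^2/2}.
\end{equation}
In particular, $\E\phi(g)\le\sqrt{2\log(1/\alpha)}$ if $\phi\le0$ on a set of
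$\gamma$-measure at least $\alpha$. Next, by the Cauchy--Schwarz inequality,
\begin{equation}\label{shift}
\gamma(A+w)\ge\gamma(A)^2e^{-|w|^2}\qquad(w\in\R^n).
\end{equation}
Third, since $\gamma_{s+t}=\gamma_s*\gamma_t$,
\begin{equation}\label{split}
\gamma_{s+t}(A)\ge\alpha\quad\Longrightarrow\quad
\gamma_s\{y:\ \gamma_t(A-y)\ge\alpha/2\}\ge\alpha/2 .
\end{equation}
Finally, let $G$ be an $n\times k$ matrix with independent standard Gaussian
entries, and attach a real number $t_v$ to each member $v$ of a family of unit
vectors. Gordon's min-max inequality \cite{G} gives
$$\E\inf_v\,(|G^Tv|+t_v)\ \ge\ \sqrt k-1-\E\sup_v\,(\la g,v\ra-t_v).$$
Both extrema are $1$-Lipschitz functions. Hence, if the convex set
$\{y:\la y,v\ra\le t_v\text{ for all }v\}$ has $\gamma$-measure at least $\alpha$,
then with probability at least $1-e^{-t^2/2}$
\begin{equation}\label{gordon}
\inf_v\,(|G^Tv|+t_v)\ \ge\ \sqrt k-1-\sqrt{2\log(1/\alpha)}-t .
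\end{equation}

\section{Main results}

\begin{theorem}
For every $\eps\in(0,1)$ there is $C_\eps$ with the following property. Let $K$ be
a star body in $\R^n$, let $C_\eps\log n\le m<n$, and let $P$ be a random
orthogonal projection of rank $n-m$. Then with probability at least
$1-e^{-m/C_\eps}$
$$PD\subset(1+\eps)\sqrt{\frac nm}\;M_K\,PK .$$
\end{theorem}

Even the star shape of $K$ is needed only to define $M_K$. We shall prove the
following statement about arbitrary sets.

\begin{theoremprime}
For every $\eps\in(0,1)$ there is $C_\eps$ with the following property. Let
$A\subset\R^n$ be a Borel set with $\gamma(A)\ge\eps$, let $C_\eps\log n\le m<n$,
and let $F$ be a random subspace of dimension $m$. Then with probability at least
$1-e^{-m/C_\eps}$
$$(1-\eps)\sqrt m\,D\subset A+F .$$
\end{theoremprime}

The proof takes six lemmas. Lemma 1 places a single point in $A+F$. Lemmas 2 and 3
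pass from one point to all points of a ball, which gives the theorem with a small
constant in place of $1-\eps$ (Lemma 4). Lemmas 5 and 6 show that a ball which is
already large can be enlarged at the optimal rate, and we finish by iterating this
step.

In a statement involving a random subspace of dimension $k$, ``with high
probability'' means: with probability at least $1-e^{-ck}$ whenever
$c^{-1}\log n\le k\le n$. Here $c>0$ depends only on the numerical parameters
($\alpha$, $\eps$, $L$) of the statement. In the proofs we may therefore assume
that $k$ and $k/\log n$ are large in terms of these parameters. A Borel set can
always be replaced by a compact subset of at least half its measure. Then $A+F$ is
closed and all the events below are measurable. For Borel sets, probability means
inner probability.

\begin{lemma}
Let $\gamma(A)\ge\alpha$, $k\ge100/\alpha$ and $|x|\le\alpha\sqrt k/40$. Let $F$ be
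the span of $g_1,\dots,g_k$. Then $\Prob\{x\notin A+F\}\le e^{-\alpha k/400}$.
\end{lemma}

\begin{proof}
Put $h_t=H_t\one_A$. We claim that for $y\in\R^n$, $0<\tau<t$ and
$|v|\le\sqrt\tau$,
\begin{equation}\label{step}
\Prob\{h_{t-\tau}(y+v+\sqrt\tau g)\ge h_t(y)-2\tau/t\}\ge 1/50 .
\end{equation}
The function $z\mapsto h_{t-\tau}(y+\sqrt\tau z)$ is the image of
$z\mapsto\one_A(y+\sqrt t z)$ under the Ornstein--Uhlenbeck operator that
multiplies Hermite polynomials of degree $j$ by $(\tau/t)^{j/2}$. So it is the sum
of the constant $h_t(y)$, a linear function, and a remainder of
$L_2(\gamma)$-norm at most $\tau/t$. The linear function is nonnegative with
probability at least $1/2$. The remainder exceeds $2\tau/t$ in absolute value with
probability at most $1/4$. Thus for $v=0$ the probability in \eqref{step} is at
least $1/4$. By \eqref{shift} it is at least $1/(16e)>1/50$ in general.

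Let $N=\lfloor\alpha k/100\rfloor\ge\alpha k/200$, $\tau=\alpha/(8N)$ and $v=x/N$.
Then $|v|\le\sqrt\tau$. Start from $y=0$, $t=1$, and examine $g_1,g_2,\dots$ in
turn. Call $g_i$ a success if it satisfies the inequality in \eqref{step}, and in
that case replace $(y,t)$ by $(y+v+\sqrt\tau g_i,\ t-\tau)$. We always have
$t\ge1/2$, so after $N$ successes
$$y\in x+F,\qquad h_t(y)\ge\alpha-4N\tau=\alpha/2 .$$
From then on, call $g_i$ a success if $y+\sqrt t\,g_i\in A$. One more success shows
that $x\in A+F$. Given the past, every trial succeeds with probability at least
$\alpha/50$. By Chernoff's bound, the probability of at most $\alpha k/100$
successes in $k$ trials is at most $e^{-\alpha k/400}$.
\end{proof}

The next lemma is a Gaussian version of the squaring argument used for random
linear maps over finite fields in \cite{ADMPT}. The link between such maps and
Kakeya sets is developed in \cite{DD}.

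\begin{lemma}
Let $0<s\le1$, $\Lambda>0$, $d\ge3$ and $\gamma_s(B)\le e^{-\Lambda}$. Put
$V_i=(2^{-i}s)^{1/2}g_i$ and $V_\omega=\sum_{i=1}^d\omega_iV_i$ for
$\omega\in\{-1,1\}^d$, and let
$$B^*=\{x:\ x+V_\omega\in B\text{ for all }\omega\}.$$
Then with probability at least $1-de^{-\Lambda/2}$
$$\vol\big(B^*\cap\sqrt{s\Lambda/2}\,D\big)\le\exp(-2^{d-2}\Lambda).$$
\end{lemma}

\begin{proof}
Let $B_0=B$ and $B_i=(B_{i-1}-V_i)\cap(B_{i-1}+V_i)$, so that $B_d=B^*$. Put
$\mu_i=\gamma_{2^{-i}s}(B_i)$. If $Z$ is an independent copy of $V_i$, then $Z+V_i$
and $Z-V_i$ are independent with law $\gamma_{2^{1-i}s}$. Hence
$\E(\mu_i\mid V_1,\dots,V_{i-1})=\mu_{i-1}^2$. By Markov's inequality, with the
stated probability $e^{\Lambda/2}\mu_i\le(e^{\Lambda/2}\mu_{i-1})^2$ for all $i$.
Then $\mu_d\le\exp(-2^{d-1}\Lambda)$. On the ball $\sqrt{s\Lambda/2}\,D$ the
density of $\gamma_{2^{-d}s}$ is at least $\exp(-2^{d-2}\Lambda)$.
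\end{proof}

Now we must pass from a set of tiny volume to the empty set. We follow the scheme
of Bourgain's theorem on $(n,k)$ Besicovitch sets (\cite{B}, see also \cite{O1}):
one $L_2$ smoothing step and about $\log_2n$ squaring steps. We give a full proof
because we need explicit dependence on $n$.

\begin{lemma}
There is an absolute constant $C_0$ with the following property. Let
$B\subset\R^n$ be open with $\vol B\le n^{-C_0n}$, and let
$d=\lceil\log_2 4n\rceil$. Then with probability at least $1-e^{-n}$ the set $B$
contains no translate of $Q=\sum_{i=0}^d[0,1]g_i$.
\end{lemma}

\begin{proof}
For $\ell=0,1,\dots$ put
$$\lambda_\ell=(\ell+2)^{-2},\qquad \kappa_\ell=2^{-\ell}n^{-C_0n},\qquad
r_\ell=2^{-\ell-1}\lambda_\ell .$$
Note that $\sum\lambda_\ell<1$. Since $(\ell+2)^22^{-\ell/(8n+16)}\le Cn^2$, we may
choose $C_0$ so that for all $\ell$
\begin{equation}\label{small}
(4/\lambda_\ell)^{n+2}\le\kappa_\ell^{-1/8},\qquad r_\ell/\sqrt n>\kappa_\ell^2 .
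\end{equation}
Write $X_g\phi(x)=\int_0^1\phi(x+tg)\,dt$. Let $b_0=H_1\one_B$ and
$b_\ell=H_{4^{-\ell}}\one_B-H_{4^{1-\ell}}\one_B$ for $\ell\ge1$. The function
$b_\ell$ is $2^\ell$-Lipschitz, and so is $X_gb_\ell$. The Fourier multiplier of
$X_g$ has modulus at most $\min(1,2/|\la g,\xi\ra|)$, so its mean square is at most
$4/|\xi|$. For $\ell\ge1$, the square of the multiplier taking $\one_B$ to $b_\ell$
is at most $\min(1,\frac32 4^{-\ell}|\xi|^2)\le\sqrt{3/2}\;2^{-\ell}|\xi|$. By
Plancherel's theorem,
\begin{equation}\label{L2}
\E\|X_gb_\ell\|_{L_2}^2\le5\kappa_\ell .
\end{equation}
This holds trivially for $\ell=0$ as well. Define
$$U_{\ell,0}=\{|X_{g_0}b_\ell|>\lambda_\ell\},\qquad
U_{\ell,i}=\{X_{g_i}\one_{U_{\ell,i-1}}>\lambda_\ell\}\quad(1\le i\le d).$$
Define $U^+_{\ell,i}$ by the same recursion, starting from
$U^+_{\ell,0}=\{|X_{g_0}b_\ell|>\lambda_\ell/2\}$. The Lipschitz bound and
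induction on $i$ give
\begin{equation}\label{thick}
U_{\ell,i}+r_\ell D\subset U^+_{\ell,i}.
\end{equation}

We check that $x+\sum_{j\le i}[0,1]g_j\subset B$ implies
$x\in\bigcup_\ell U_{\ell,i}$. For $i=0$, since $B$ is open,
$\sum_\ell X_{g_0}b_\ell(x)=\lim_{t\to0}X_{g_0}H_t\one_B(x)=1>\sum\lambda_\ell$.
For $i\ge1$, by induction the sets $U_{\ell,i-1}$ cover $x+[0,1]g_i$, so
$\sum_\ell X_{g_i}\one_{U_{\ell,i-1}}(x)\ge1>\sum\lambda_\ell$. It therefore
suffices to show that all the sets $U_{\ell,d}$ are empty.

If $X_g\one_U(x)>\lambda$, then the pairs $(t,t')\in[0,1]^2$ with
$|t-t'|\ge\lambda/4$ and $x+tg,\ x+t'g\in U$ have area at least $\lambda^2/2$. The
density of $g$ is at most $1$, so for a fixed set $U$ and fixed $t\ne t'$
$$\E\int\one_U(x+tg)\one_U(x+t'g)\,dx\le|t-t'|^{-n}(\vol U)^2 .$$
Consequently
\begin{equation}\label{square}
\E\vol\{X_g\one_U>\lambda\}\le(4/\lambda)^{n+2}(\vol U)^2 .
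\end{equation}
By \eqref{small}, \eqref{L2}, \eqref{square} and Markov's inequality, outside an
event of probability $(d+1)\kappa_\ell^{1/8}$ we have
$$\vol U^+_{\ell,0}\le\kappa_\ell^{3/4},\qquad
\vol U^+_{\ell,i}\le\kappa_\ell^{-1/4}(\vol U^+_{\ell,i-1})^2\quad(1\le i\le d).$$
Then
$$\vol U^+_{\ell,d}\le\kappa_\ell^{2^{d-1}}\le\kappa_\ell^{2n}
<(r_\ell/\sqrt n)^n\le\vol(r_\ell D),$$
and $U_{\ell,d}=\emptyset$ by \eqref{thick}. Finally,
$(d+1)\sum_\ell\kappa_\ell^{1/8}\le e^{-n}$ if $C_0$ is large.
\end{proof}

\begin{lemma}
For every $\alpha\in(0,1)$ there is $c_0=c_0(\alpha)>0$ such that, if
$\gamma(A)\ge\alpha$ and $F$ is a random subspace of dimension $k$, then
$c_0\sqrt k\,D\subset A+F$ with high probability.
\end{lemma}

\begin{proof}
Assume that $A$ is compact. Let $F_1,F_2,F_3\subset F$ be spanned by three disjoint
groups of $k_1=\lfloor k/3\rfloor$ Gaussian vectors. The constants $c_1,c_2$ below
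depend only on $\alpha$.

By \eqref{split}, the set $S=\{y:\gamma_{1/2}(A-y)\ge\alpha/2\}$ has
$\gamma_{1/2}(S)\ge\alpha/2$. Apply Lemma 1 to the sets $\sqrt2(A-y)$ with
$y\in S$. It shows that each point within distance $c_1\sqrt k$ of $S$ lies in
$B=\R^n\setminus(A+F_1)$ with probability at most $e^{-c_1k}$. By \eqref{conc}, the
remaining points have $\gamma_{1/2}$-measure at most $e^{-c_1^2k/2}$. Hence
$\E\gamma_{1/2}(B)\le e^{-2\Lambda}$ with $\Lambda=c_2k$, and
$\gamma_{1/2}(B)\le e^{-\Lambda}$ with high probability.

Now use Lemma 2 with $s=1/2$, $d=k_1$ and the vectors spanning $F_2$. Put
$\rho=\sqrt\Lambda/2$. The open set
$$B'=\{x:\ |x|<\rho\}\setminus(A+F_1+F_2)$$
is contained in $B^*$. So with high probability
$\vol B'\le\exp(-2^{k_1-2}\Lambda)\le n^{-(C_0+2)n}$.

Apply Lemma 3 to $n^2B'$, with $Q\subset F_3$. With high probability $B'$ contains
no translate of $n^{-2}Q$, and also $n^{-2}Q\subset D$. We may assume $\rho>2$. If
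$|x|\le\rho/2$ and $x\notin A+F$, then $x+n^{-2}Q\subset B'$, a contradiction.
\end{proof}

We turn to the sharp constant. The next lemma says that, on a large ball,
minimizing along $F$ is almost as good as Gaussian averaging. The entropy
inequality in its proof is used as in PAC-Bayesian bounds \cite{C}.

\begin{lemma}
Let $L\ge1$, let $f:\R^n\to\R$ be $1$-Lipschitz, and let $F$ be a random subspace
of dimension $k$. Then with high probability
$$\inf_{z\in F}f(x+z)\le H_1f(x)+\sqrt k\qquad\text{for all }x\in L\sqrt k\,D .$$
\end{lemma}

\begin{proof}
Put $r=L\sqrt k$, $s=1/(40L^2)$, $t=1-s$, $k_1=\lfloor k/2\rfloor$ and
$\Lambda=k_1k/64$. Let
$$B=\Big\{y:\ \min_{j\le k_1}f(y+\sqrt t\,g_j)>H_tf(y)+\sqrt k/4\Big\}.$$
By \eqref{conc}, each $y$ lies in $B$ with probability at most $e^{-2\Lambda}$. So
$\gamma_s(B)\le e^{-\Lambda}$ with high probability. Apply Lemma 2 with
$d=\lceil2\log_2n\rceil$ further Gaussian vectors from $F$. We have
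$\sqrt{s\Lambda/2}\ge r+1$ and $\exp(-2^{d-2}\Lambda)<n^{-n/2}\le\vol D$.
Therefore, with high probability,
\begin{equation}\label{escape}
\text{for each }x\in rD\text{ there are }x'\in x+D\text{ and }\omega
\text{ with }x'+V_\omega\notin B .
\end{equation}

Each $V_\omega$ has law $\gamma_{s'}$, where $s'=s(1-2^{-d})$. Put
$\psi_\omega(y)=f(y+V_\omega)-H_{s'}f(y)$ and $\beta=20L^2\sqrt k$. By
\eqref{conc} and Markov's inequality, with probability at least $1-2^de^{-k}$
$$\log\int e^{\beta\psi_\omega}\,d\gamma_t\le\beta^2s/2+k
\qquad\text{for all }\omega .$$
For $|x'|\le r+1$, the relative entropy of the translate of $\gamma_t$ by $x'$ with
respect to $\gamma_t$ is $|x'|^2/(2t)\le4L^2k$. The entropy inequality
$\int\phi\,d\nu\le\int\log\frac{d\nu}{d\mu}\,d\nu+\log\int e^\phi d\mu$ now gives,
for all such $x'$ and all $\omega$,
$$H_tf(x'+V_\omega)-H_{t+s'}f(x')=H_t\psi_\omega(x')
\le\frac{5L^2k}{\beta}+\frac{\beta s}2=\frac{\sqrt k}2 .$$
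Also $|H_{t+s'}f-H_1f|\le(2^{-d}n)^{1/2}\le1$. So for $x$, $x'$, $\omega$ as in
\eqref{escape},
$$\inf_{z\in F}f(x+z)\le1+H_tf(x'+V_\omega)+\tfrac14\sqrt k
\le H_1f(x)+3+\tfrac34\sqrt k .$$
For large $k$ this proves the lemma.
\end{proof}

The following lemma is the main step. It is essential that $L$ does not depend on
$\alpha$.

\begin{lemma}
For every $\eps\in(0,1)$ there is $L=L(\eps)$ such that the following holds for
every $\alpha\in(0,1)$. If $\gamma(A)\ge\alpha$ and $F$ is a random subspace of
dimension $k$, then with high probability
$$\big(r+(1-\eps)\sqrt k\,\big)D\subset A+rD+F\qquad\text{for all }r\ge L\sqrt k .$$
\end{lemma}

The proof separates the directions handled by Lemma 5 from the rest, and shows that
the rest have small covering numbers. For this we regard the gradient of the
distance to $A$ as an estimator of the direction and integrate its error over the
strength of the signal. The integrated error of estimation in Gaussian noise is
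used in a similar way, to study Gaussian width, by Pathak and Zhivotovskiy
\cite{PZ} and by Zadik \cite{Z}. The packing step is a standard Fano-type
argument.

\begin{proof}
Assume that $A$ is compact and that $F$ is the range of an $n\times k$ Gaussian
matrix $G$. Fix an integer $J$ with
$2800\,J^{-1/2}+20000\cdot2^{-J}\le\eps/2$, and put $R=4^J\sqrt k$. We shall show
that with high probability
\begin{equation}\label{goal}
\dist(Ru,A+F)\le R-(1-\eps)\sqrt k\qquad\text{for all }u\in S^{n-1}.
\end{equation}
By the triangle inequality, $\dist(x,A+F)$ is then at most $|x|-(1-\eps)\sqrt k$ if
$|x|\ge R$, and at most $2R$ if $|x|\le R$. This gives the lemma with
$L=2\cdot4^J$.

Let $f=\dist(\cdot,A)$ and $h=H_1f$. By \eqref{conc},
$h(0)\le\sqrt{2\log(1/\alpha)}\le\sqrt k$. Put
$$T=\{u\in S^{n-1}:\ h(Ru)\ge R-2\sqrt k\}.$$
This set does not depend on $G$. By Lemma 5, with high probability \eqref{goal}
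holds for all $u\notin T$.

\smallskip
\noindent{\it Step 1. Nets for $T$.}
Set $\nabla f=0$ on the null set where $f$ is not differentiable. Since
$|\nabla f|\le1$,
$$e_u(s):=\E|\nabla f(su+g)-u|^2\le2\Big(1-\frac{d}{ds}h(su)\Big).$$
Hence $\int_0^Re_u(s)\,ds\le6\sqrt k$ for $u\in T$. For $1\le j\le J$ put
$$I_j=[2^{j-1}\sqrt k,\ 2^j\sqrt k],\qquad
a_j(u)=k^{-1/2}\int_{I_j}e_u(s)\,ds .$$
Then $\sum_ja_j(u)\le6$ on $T$. So $T$ is the union of the sets
$T_j=\{u\in T:a_j(u)\le6/J\}$.

Suppose that $S\subset T$ lies in a ball $u_0+\eta D$ and that $a_j\le a$ on $S$,
where $a>0$. Put $\zeta=(2^{1-j}a)^{1/2}$. We claim that $S$ is covered by at most
$2\exp(4^jk\eta^2)$ balls of radius $4\zeta$ with centers in $S$. Indeed, let $s$
be uniform on $I_j$ and independent of $g$, and let
$Y_u=\{y:|\nabla f(y)-u|<2\zeta\}$. For $u\in S$, Chebyshev's inequality gives
$\Prob\{su+g\in Y_u\}\ge3/4$. By \eqref{shift} and Jensen's inequality,
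$$\Prob\{su_0+g\in Y_u\}\ge\tfrac9{16}\exp(-4^jk\eta^2).$$
The sets $Y_u$ are disjoint when $u$ runs through a $4\zeta$-separated subset of
$S$. This bounds the size of such a subset and proves the claim.

Put $\eta_j=14\cdot2^{-j/2}$, so that $T\subset\eta_0D$. By the claim with $a=6$,
the part of $T$ in a ball of radius $\eta_{j-1}$ is covered by at most
$2\exp(392\cdot2^jk)\le\exp(393\cdot2^jk)$ balls of radius $\eta_j$. By the claim
with $a=6/J$, the part of $T_j$ in such a ball is covered by equally many balls of
radius $\eta_j/\sqrt J$. Use the first statement at levels $1,\dots,j-1$ and the
second at level $j$. We obtain sets $\mathcal N_j\subset T_j$ with
\begin{equation}\label{net}
\#\mathcal N_j\le\exp(786\cdot2^jk),\qquad
T_j\subset\mathcal N_j+14\cdot2^{-j/2}J^{-1/2}D .
\end{equation}
We treat the sets $\mathcal N_j$ as disjoint index sets.

\smallskip
\noindent{\it Step 2. Gordon's inequality on the nets.}
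Put $\beta_j=\exp(-800\cdot2^jk)<\alpha$. For $v\in\mathcal N_j$ choose $t_v$ so
that the set
$$A_v=\{y\in A:\ \la y,v\ra\ge t_v\}$$
has $\gamma(A_v)=\beta_j$. By \eqref{net}, the sets $A_v$ together have measure at
most $\sum_j\exp(-14\cdot2^jk)\le\alpha/2$. So the convex set
$\{y:\la y,v\ra\le t_v\text{ for all }v\}$ has measure at least $\alpha/2$. By
\eqref{gordon}, with high probability
\begin{equation}\label{minmax}
|G^Tv|+t_v\ge(1-\eps/2)\sqrt k\qquad\text{for all }v\in\textstyle\bigcup_j\mathcal N_j .
\end{equation}

\smallskip
\noindent{\it Step 3. Short vectors in $A+F$.}
For $v\in\mathcal N_j$ let $\theta_v=-G^Tv/|G^Tv|$, and let $\xi$ be an independent
standard normal variable. The matrix $(I-vv^T)G$ is independent of $G^Tv$. Hence
$$g_v=(I-vv^T)G\theta_v+\xi v=G\theta_v+(|G^Tv|+\xi)v$$
has law $\gamma$. Put $\rho_j=\sqrt{2\log(1/\beta_j)}=40\cdot2^{j/2}\sqrt k$. By
\eqref{conc}, outside an event of probability $4\beta_j$,
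$$\dist(g_v,A_v)\le2\rho_j,\qquad |G^Tv|\le\sqrt k+\rho_j,\qquad|\xi|\le\rho_j ,$$
and then $\dist(G\theta_v,A_v)\le5\rho_j$. By \eqref{net}, with high probability
this holds for all $j$ and all $v\in\mathcal N_j$. Let $y_v$ be a point of $A_v$
nearest to $G\theta_v$, and put $w_v=y_v-G\theta_v\in A+F$. Using \eqref{minmax} we
get
$$|w_v|\le200\cdot2^{j/2}\sqrt k,\qquad
\la w_v,v\ra\ge t_v+|G^Tv|\ge(1-\eps/2)\sqrt k .$$

Finally, let $u\in T_j$, and choose $v\in\mathcal N_j$ near $u$ as in \eqref{net}.
Then $\la w_v,u\ra\ge(1-\eps/2-2800\,J^{-1/2})\sqrt k$ and
$|w_v|^2/(2R)\le20000\cdot2^{-J}\sqrt k$. Therefore
$$|Ru-w_v|\le R-\la w_v,u\ra+\frac{|w_v|^2}{2R}\le R-(1-\eps)\sqrt k .$$
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem 2$'$]
After changing $\eps$, it suffices to treat compact $A$ and to obtain the radius
$(1-\eps)^3\sqrt m$. Take $c_0=c_0(\eps/2)$ from Lemma 4 and $L=L(\eps)$ from
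Lemma 6. Put
$$b=\Big\lceil\frac{2L}{c_0\eps}\Big\rceil,\qquad\tau=\frac{1-\eps}b,\qquad
k=\lfloor\tau m\rfloor,\qquad m_0=\lfloor\eps m\rfloor .$$
Let $F_0,F_1,\dots,F_b\subset F$ be spanned by disjoint groups of Gaussian vectors,
with $\dim F_0=m_0$ and $\dim F_i=k$ for $i\ge1$. For $0\le i\le b$ set
$$r_i=c_0\sqrt{\eps m_0}+i(1-\eps)\sqrt{\tau k},\qquad s_i=(b-i)\tau,\qquad
\alpha_i=4^{-i-1}\eps,$$
$$A_i=\{y:\ y+r_iD\subset A+F_0+\dots+F_i\}.$$
Also put $A_{-1}=A$, $s_{-1}=1$ and $\alpha_{-1}=\eps$. For large $m$ we have
$r_0\ge c_0\eps\sqrt m/2\ge L\sqrt m/b\ge L\sqrt{\tau k}$ and
$r_b\ge(1-\eps)^3\sqrt m$.

We show by induction that $\gamma_{s_i}(A_i)\ge\alpha_i$ with high probability.
Condition on $F_0,\dots,F_{i-1}$, assume the bound for $i-1$, and let
$$S=\{y:\ \gamma_{s_{i-1}-s_i}(A_{i-1}-y)\ge\alpha_{i-1}/2\}.$$
By \eqref{split}, $\gamma_{s_i}(S)\ge\alpha_{i-1}/2$. Fix $y\in S$. If $i=0$, then
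Lemma 4, applied to $\eps^{-1/2}(A-y)$, shows that $y\in A_0$ with high
probability. If $i\ge1$, apply Lemma 6 to $\tau^{-1/2}(A_{i-1}-y)$ with
$r=\tau^{-1/2}r_{i-1}\ge L\sqrt k$. With high probability it gives
$$y+r_iD\subset A_{i-1}+r_{i-1}D+F_i\subset A+F_0+\dots+F_i ,$$
that is, $y\in A_i$. In both cases
$\E\gamma_{s_i}(S\setminus A_i)\le e^{-cm}\gamma_{s_i}(S)$, where $c$ depends only
on $\eps$. By Markov's inequality,
$\gamma_{s_i}(A_i)\ge\gamma_{s_i}(S)/2\ge\alpha_i$ with probability at least
$1-2e^{-cm}$.

The number of steps depends only on $\eps$. Since $s_b=0$, the last bound says that
$0\in A_b$, which means $r_bD\subset A+F$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We have $\E\|g\|_K=M_K\,\E|g|\le\sqrt n\,M_K$. By Markov's inequality, the set
$A=(1+\eps)\sqrt n\,M_KK$ has $\gamma(A)\ge\eps/2$. Apply Theorem 2$'$ with
$\eps/2$ and $F=\ker P$, project the inclusion by $P$, and rename $\eps$.
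\end{proof}

For $p$-convex bodies the dimension $n$ can be removed from the hypothesis. This
is the only place where we use \eqref{hst}.

\begin{theorem}
For every $\eps\in(0,1)$ there is $C_\eps$ such that, for $p$-convex $K$, the
conclusion of Theorem 2 holds whenever
$$C_\eps\,\frac{\log(2/p)}p\le m<n .$$
\end{theorem}

\begin{proof}
Rescale $K$ so that $\E\|g\|_K=1$; then $\sqrt n\,M_K\ge1$. It suffices to prove
that $(1-\eps)^2\sqrt m\,D\subset e^{2\eps}K+F$ with the required probability.
Since $\gamma(7K)\ge6/7$, \eqref{hst} provides a symmetric convex body
$K_0\subset28\cdot3^{1/p}K$ with $\gamma(K_0)\ge1/2$. Put
$$\eta=(\eps p)^{1/p},\qquad N=\big\lceil m\,(28\cdot3^{1/p}/\eta)^2\big\rceil ,$$
so that $\sqrt{m/N}\,K_0\subset\eta K$. Let $\Gamma$ be an $n\times N$ Gaussian
matrix, let $D_N$ be the unit ball of $\R^N$, and let $F'\subset\R^N$ be an
independent random subspace of dimension $m$. Then $F=\Gamma F'$ is a random
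$m$-dimensional subspace of $\R^n$.

Let $q$ be the normalized measure of the set
$\{\theta\in S^{N-1}:\Gamma\theta\in(1+\eps)K\}$. It is the average, over all
orthonormal bases of $\R^N$, of the proportion of basis vectors lying in this set.
For a fixed basis this proportion is a mean of $N$ independent indicators, each of
expectation at least $\eps/2$. By Jensen's inequality, Hoeffding's bound on the
Laplace transform applies to $q$ as well. So $q\ge\eps/4$ with probability at least
$1-e^{-\eps^2N/8}$. In that case the star-shaped set
$$A'=\{\theta\in\R^N:\ \Gamma\theta\in(1+\eps)\sqrt N K\}$$
has standard Gaussian measure at least $q/2\ge\eps/8$. We have
$\log N\le\log m+C'_\eps\,p^{-1}\log(2/p)$, so Theorem 2$'$ applies in $\R^N$ if
$C_\eps$ is large. With probability at least $1-e^{-cm}$, where $c=c(\eps)$, it
gives $(1-\eps)\sqrt m\,D_N\subset A'+F'$. Hence
$$(1-\eps)\sqrt{m/N}\;\Gamma D_N\subset(1+\eps)K+F .$$

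Next use \eqref{gordon} for $\Gamma$, with $v$ running over $S^{n-1}$ and $t_v$
equal to the support function of $K_0$ at $v$. With probability at least
$1-e^{-\eps^2N/8}$ it gives $(1-\eps)\sqrt N D\subset\Gamma D_N+K_0$. Combining the
two inclusions,
$$(1-\eps)^2\sqrt m\,D\subset(1+\eps)K+\eta K+F
\subset(1+2\eps p)^{1/p}K+F\subset e^{2\eps}K+F . \qedhere$$
\end{proof}

\section{Additional remarks}

\noindent{\bf 1.} {\it The constant is optimal}, even for ellipsoids and for the
best choice of $P$. Let
$$\|x\|_K^2=\sum_{i\le m+1}x_i^2+\delta^2\sum_{i>m+1}x_i^2 ,$$
so that $M_K^2\le(m+1)/n+\delta^2$. The range of any orthogonal projection $P$ of
rank $n-m$ contains a unit vector $u$ supported on the first $m+1$ coordinates, and
$\la x,u\ra\le1$ on $K$. Thus $PD\subset R\,PK$ forces $R\ge1$. Letting
$\delta\to0$, we see that $1+\eps$ cannot be replaced by a number smaller than
$\sqrt{m/(m+1)}$ in Theorems 2 and 3. We have not tried to optimize $C_\eps$.

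\medskip
\noindent{\bf 2.} {\it For $m=1$ and $n\ge3$ there is no estimate at all for star
bodies.} Falconer \cite{F} constructed a null set in $\R^{n-1}$ which contains, for
every point $x$, a hyperplane through $x$ with $x$ removed. Add the hyperplane at
infinity and lift the set from projective space to the sphere. We get a symmetric
null set $Z\subset S^{n-1}$ which contains, for every $\theta\in S^{n-1}$, a great
circle through $\theta$ with $\pm\theta$ removed. Let $0<\delta<1/2$, choose a
symmetric open set $U\supset Z$ with $\sigma(U)\le\delta$, and put
$$K=\delta D\cup\{tu:\ 0\le t\le1,\ u\in S^{n-1}\setminus U\}.$$
Then $M_K\le2$. Given $\theta$, take a unit vector $u\perp\theta$ on its great
circle. The line $2\delta u+\R\theta$ misses $K$. So $2\delta PD\not\subset PK$ for
every $P$ of rank $n-1$.

\medskip
\noindent{\bf 3.} {\it We do not know whether $\log n$ is needed} in Theorems 2
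and 2$'$. Suppose that a null set $Z\subset\R^n$ contains a translate of every
$m$-dimensional subspace, and let $A$ be the complement of a Borel null set
containing $\bigcup_{j\ge1}j^{-1}Z$. Then $\gamma(A)=1$, but there is no $F$ of
dimension $m$ for which $A+F$ contains a neighborhood of $0$. Such sets $Z$ are
conjectured not to exist for $m\ge2$. In high dimensions this is known only when
$(1+\sqrt2)^{m-1}+m>n$ (\cite{O2}; see \cite{L} for the present state of the
problem). Thus any version of Theorem 2$'$ with $m=o(\log n)$, even with an
arbitrarily small radius, would settle open cases of that conjecture.

\medskip
\noindent{\bf 4.} {\it The global form.} The argument for Theorem 2$'$ of
\cite{LMP} can be combined with our Theorem 2. Let $n$ be large in terms of $\eps$,
and choose complementary orthogonal projections $P_1,P_2$ of ranks
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ which both satisfy
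$P_iD\subset(1+\eps)\sqrt2\,M_KP_iK$. The operator $U=P_1-P_2$ is orthogonal, and
$P_1=(I+U)/2$, $P_2=(I-U)/2$. So for every star body
$$D\subset\frac{1+\eps}{\sqrt2}\,M_K\,(K+K+UK-UK).$$
If $K$ is symmetric and $p$-convex, this gives
$D\subset(1+\eps)2^{1/p-1/2}M_K(K+UK)$.

\end{document}
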